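\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\mathbb E\left(#1\right)}
\newcommand{\pr}[1]{\mathbb P\left(#1\right)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The embedded $\delta$-stable Bernstein theorem]{The $\delta$-stable Bernstein theorem for embedded hypersurfaces in $\R^6$ and $\R^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

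\begin{abstract}
We prove that a complete, connected, two-sided, embedded $\delta$-stable minimal hypersurface is a hyperplane if $\delta>4/5$ in $\R^7$, and if $\delta>3/5$ in $\R^6$. Neither properness nor volume growth is assumed. For immersions in $\R^7$ we prove a quantitative form of the stable Bernstein theorem which allows an error in the stability inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\delta$-stable Bernstein problem asks how far stability can be weakened before nonflat complete minimal hypersurfaces appear. A two-sided minimal immersion $\Sigma^n\to\R^{n+1}$ with second fundamental form $A$ is \emph{$\delta$-stable} if
\begin{equation}\label{eq:stab}
 \delta\int_\Sigma|A|^2\varphi^2\le\int_\Sigma|\nabla\varphi|^2,\qquad \varphi\in C_c^\infty(\Sigma).
\end{equation}
The catenoid is $\frac{n-2}{n}$-stable \cite{TZ}, and the cones over minimal products of two spheres are $\frac{(n-2)^2}{4(n-1)}$-stable. Flatness is therefore expected for
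\begin{equation}\label{eq:range}
 \delta>\delta_n:=\max\left\{\frac{n-2}{n},\frac{(n-2)^2}{4(n-1)}\right\};
 \qquad \delta_5=\frac35,\quad\delta_6=\frac45.
\end{equation}

For $\delta=1$ and $n=2$, flatness is due to do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Pog}. Chodosh--Li \cite{CL}, Chodosh--Li--Minter--Stryker \cite{CLMS} and Mazet \cite{Maz} treated $n=3,4,5$, respectively. Hong, Li and Wang \cite{HLW26} recently settled $n=6$ by estimating moments of the Green function.

For $\delta<1$, Hong, Li and Wang \cite{HLW24} proved flatness in the whole range \eqref{eq:range} under Euclidean volume growth, extending work of Schoen--Simon--Yau \cite{SSY} and Bellettini \cite{Bel}. Ranieri \cite{Ran} removed the growth assumption for $n=3,4$, using \cite{HLW24} and a theorem of Florit-Simon \cite{FS}. For $n=5$, Cheng and Wei \cite{CW} proved flatness for $\delta>21/22$, and a volume bound for $\delta>0.811\ldots$ is announced in \cite[Remark 1.11]{HLW24}. For $n=6$ we know of no result beyond \cite{HLW26}.

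We reach the range \eqref{eq:range} in the two remaining dimensions for embedded hypersurfaces. Here embedded means injectively immersed, and properness is not required.

\begin{theorem}\label{thm:main}
Let $\Sigma^n\subset\R^{n+1}$ be a smooth, connected, complete, two-sided, embedded $\delta$-stable minimal hypersurface. If $n=6$ and $\delta>4/5$, or if $n=5$ and $\delta>3/5$, then $\Sigma$ is a hyperplane.
\end{theorem}

The catenoid shows that $3/5$ is optimal. The value $4/5$ is the threshold at which nonflat $\delta$-stable cones appear in $\R^7$; we do not claim that it is optimal among smooth complete hypersurfaces. Together with \cite{Ran}, the theorem covers \eqref{eq:range} for embedded hypersurfaces in all dimensions $3\le n\le6$. It has the following local form.

\begin{corollary}[Curvature estimate]\label{cor:curv}
Let $n\in\{5,6\}$ and $\delta>\delta_n$. Every compact, two-sided, embedded $\delta$-stable minimal hypersurface $\Sigma^n\subset\R^{n+1}$ with boundary satisfies $|A|(x)\dist_\Sigma(x,\partial\Sigma)\le C(n,\delta)$.
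\end{corollary}

Both statements follow from an area bound which holds down to the catenoid threshold.

\begin{theorem}\label{thm:area}
Let $n\in\{5,6\}$ and $\delta>\frac{n-2}{n}$. Let $\Sigma^n\subset\R^{n+1}$ be a connected, complete, two-sided, embedded $\delta$-stable minimal hypersurface with bounded second fundamental form. Then $\Sigma$ is proper, and its area in every Euclidean ball of radius $R$ is at most $C(n,\delta)R^n$.
\end{theorem}

One ingredient applies to immersions. We write $B_R(y)$ for an intrinsic ball and $G_y$ for the minimal positive Green function with pole $y$.

\begin{theorem}\label{thm:imm}
There are universal constants $\kappa,\varepsilon>0$ with the following property. Let $M^6\to\R^7$ be a connected, complete, two-sided $\delta$-stable minimal immersion with $\delta>4/5$. Suppose that a locally bounded function $W\ge0$ satisfies
\[
 \int\bigl((1-\kappa)|A|^2-W\bigr)\varphi^2\le\int|\nabla\varphi|^2\quad\text{for all }\varphi\in C_c^\infty(B_R(y)),
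 \qquad R^2\int_{B_R(y)}W^2G_y\le\varepsilon.
\]
Then $|A|(y)\le C(\delta)/R$.
\end{theorem}

The case $W=0$, $R\to\infty$ contains the main theorem of \cite{HLW26}. We do not give a new proof of that theorem, since we use the pointwise inequalities of \cite{HLW26}, two of which were verified by computer. They are recalled in Proposition~\ref{prop:HLW}. We have not been able to prove Theorem~\ref{thm:main} for general immersions; see Remark~\ref{rem:imm}.

\subsection{Outline of the proof}

The idea is that an embedded hypersurface with very large area consists mostly of closely spaced sheets. Such sheets are almost stable, however small $\delta$ is, and almost stability forces an area bound.

\smallskip
\noindent\textbf{Part I: Almost stability bounds the area.}
This part applies to immersions.

\smallskip
\noindent\emph{Step 1.} We prove that a sheet cannot be attached to the rest of the hypersurface through a set of small capacity. This quantifies the one-end theorems of Cao--Shen--Zhu \cite{CSZ} and Cheng--Zhou \cite{CZ}. The proof is a De Giorgi iteration, a method used for stable hypersurfaces in \cite{Bel,HLW24}. As a consequence, a Euclidean lower bound for the volume of the superlevel sets of $G_y$ gives an upper bound for the area near $y$.

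\smallskip
\noindent\emph{Step 2.} We obtain this lower bound when the curvature is small on average, and also when the hypersurface is almost stable. In the second case we let the moment exponent of \cite{HLW26} vary with the level of $G_y$, which makes the estimate local.

\smallskip
\noindent\textbf{Part II: Large area gives almost stability.}
Where the inscribed radius is small, it is almost a positive supersolution of the Jacobi equation. We show this by modifying the two-point computation of Andrews \cite{And} and Brendle \cite{Bre}. The set where the inscribed radius is not small has controlled area, by a volume comparison which Niu \cite{Niu} used for constant mean curvature hypersurfaces. Averaging over the pole, we find that Part I applies at most points. This contradicts the assumption of large area.

\medskip
\emph{Organization.} Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:area} and~\ref{sec:moments} carry out the two steps of Part I and prove Theorem~\ref{thm:imm}. Section~\ref{sec:embedded} establishes almost stability, and Section~\ref{sec:rigidity} proves the remaining results.

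\section{Preliminaries}\label{sec:prelim}

Throughout, $n\in\{5,6\}$, and $\Sigma^n$ is a nonflat, connected, complete, two-sided $\delta$-stable minimal immersion. Decreasing $\delta$, we assume $\frac{n-2}{n}<\delta\le1$. We work on
\[
 M:=\Sigma\times\R^{6-n},\qquad F:M\to\R^7,
\]
which is again $\delta$-stable. We put $S:=|A|^2$ and fix exponents
\[
 \tfrac{n-2}{n}<\alpha<\alpha_1<\delta,\qquad p:=2+2\alpha\in(3,4),\qquad p_1:=2+2\alpha_1.
\]
Unless otherwise indicated, positive constants $C,c$ depend only on $n$ and $\delta$. We write $|E|$ for the volume of $E$ and $[t]:=\min\{\max\{t,0\},1\}$.

Given $y\in M$, let $r:=|F-F(y)|$. For $n=6$, let $U_R(y)$ be the component of $\{r<R\}$ containing $y$. For $n=5$, let $U_R(y)$ be the product of the corresponding component in $\Sigma$ with the interval of radius $R$ about the last coordinate of $y$. In both cases $B_R(y)\subset U_R(y)\subset\{r<2R\}$.

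\subsection{Geometric reduction}

\begin{lemma}\label{lem:reduction}
\textup{(a)} If Theorem~\ref{thm:main} or Corollary~\ref{cor:curv} fails, then Theorem~\ref{thm:main} has a counterexample with bounded curvature.

\textup{(b)} If $\Sigma$ is embedded with bounded curvature, then every point of $\Sigma$ has a neighborhood in $\R^{n+1}$ which meets $\overline\Sigma$ in a single smooth disk of $\Sigma$.
\end{lemma}
\begin{proof}
In (a), point-picking gives rescaled embedded pieces converging smoothly to a complete two-sided $\delta$-stable immersion with $|A|\le2$ and $|A|=1$ somewhere.

Suppose that this limit is not injective, or that (b) fails. Then there are pairs of disjoint minimal disks converging to disks with a common point, and the limit disks agree by the maximum principle. We now use a standard argument (cf.\ \cite[Lemma A.1]{MR}). Continuing the disks along paths, we write one sheet as a normal graph over the other, on domains exhausting the universal cover of the limit. The graph functions have no zeros, by embeddedness. After normalization they converge to a positive Jacobi field. The universal cover is therefore stable, and it is flat by \cite[Corollary 1.2]{HLW26}. This is a contradiction.
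\end{proof}

\subsection{The Green function}

The Michael--Simon Sobolev inequality \cite{MS} holds on $\Sigma$ and on $M$, and $|B_R(x)|\ge cR^6$ on $M$. The resulting Gaussian heat kernel bound \cite{Dav} shows that the Green function exists and satisfies
\begin{equation}\label{eq:decay}
 G_y(x)=G_x(y)\le C\dist(x,y)^{-4}.
\end{equation}
Write $G=G_y$, and fix a universal $L\ge1$ with $\{G\ge R^{-4}\}\subset B_{LR}(y)$ for all $R$. At the pole, $G$ and its first two derivatives are asymptotic to their Euclidean counterparts. For Borel functions $h\ge0$ and $t,R>0$,
\begin{equation}\label{eq:green}
 \int h(G)|\nabla G|^2=\int_0^\infty h,\qquad |\{G>t\}|\le Ct^{-3/2},\qquad \int_{\{r<R\}}G\le CR^2.
\end{equation}
The first relation expresses unit flux. The second is the Sobolev inequality for $[2G/t-1]$. For the third, the function $w=(R^2+r^2)^{-2}$ satisfies $-\Delta w\ge24R^2(R^2+r^2)^{-4}$, and $\int G(-\Delta w)\le w(y)$.

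\subsection{Results under an area bound}

We quote the following from \cite[Sections 1.1 and 3]{HLW24} and \cite[Theorem 1.1]{FS}.

\begin{theorem}[Hong--Li--Wang]\label{thm:HLW24}
Consider a two-sided $\delta$-stable minimal hypersurface through the origin, properly immersed in the ball of radius $4$ in $\R^{n+1}$, with area at most $\Lambda$. The constants in this statement may depend on $\Lambda$.
\begin{enumerate}
\item[(a)] If $\int|A|^{2\alpha}$ is sufficiently small, then $|A|^{2\alpha}\le C\int|A|^{2\alpha}$ in the ball of radius $1/2$.
\item[(b)] If $\delta>\delta_n$, then $|A|\le C$ in the ball of radius $1/4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Florit-Simon]\label{thm:FS}
For a connected complete minimal immersion in Euclidean space, the intrinsic and extrinsic area ratios are nondecreasing and have the same limit at infinity. If this limit is finite, the immersion is proper.
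\end{theorem}

By the lower volume bound for intrinsic balls, a component $U_R(y)$ of finite area is properly immersed in the corresponding open ball (or cylinder, if $n=5$). Thus Theorem~\ref{thm:HLW24} applies to such components.

\section{From the Green function to area bounds}\label{sec:area}

\subsection{Functions of small energy}

\begin{lemma}\label{lem:neck}
For every $\Lambda\ge1$ there are $\varepsilon,\Lambda'>0$ with the following property. If $u\in W^{1,2}_{\rm loc}(U_2(y))$ satisfies
\[
 0\le u\le\Lambda,\qquad\int_{U_2(y)}u\le\Lambda,\qquad\int_{U_1(y)}u^2\ge\Lambda^{-1},\qquad\int_{U_2(y)}|\nabla u|^2\le\varepsilon,
\]
then $|U_1(y)|\le\Lambda'$.
\end{lemma}
\begin{proof}
If $n=5$, average $u$ over the interval of radius one in the last variable. By the one-dimensional Poincar\'e inequality, the hypotheses persist on $\Sigma$ with a larger $\Lambda$. We may therefore work on $\Sigma$, in dimension $n$.

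Put $D_j:=U_2\cap\{r<1+2^{-j}\}$. We construct functions $\psi_j:D_j\to[0,1]$ for which
\[
 a_j:=\int_{D_j}|\nabla\psi_j|^2+|\{0<\psi_j<1\}|
\]
tends to zero rapidly.

\smallskip
\noindent\textbf{Step 1. The initial function.}
Let $\tau=1/(2\Lambda^2)$. Then $|\{u\ge\tau\}\cap U_1|\ge1/(2\Lambda^3)$ and $|\{u>\tau/2\}|\le4\Lambda^3$. Divide $(\tau/2,\tau)$ into $m$ equal open intervals. The preimage of one of them, say $(t_1,t_2)$, has volume at most $4\Lambda^3/m$. Set $\psi_0=[(u-t_1)/(t_2-t_1)]$. Then
\begin{equation}\label{eq:psi0}
 \frac1{2\Lambda^3}\le\int_{U_1}\psi_0\le4\Lambda^3.
\end{equation}
Choosing $m$ large and then $\varepsilon$ small makes $a_0$ as small as we wish.

\smallskip
\noindent\textbf{Step 2. Harmonic replacement.}
Let $H_0$ be the completion of $C_c^\infty(D_j)$ in the Dirichlet norm. Put $\psi=[3\psi_j-1]$, and let $h$ minimize the energy in $\psi+H_0$. Then $h$ is harmonic, $0\le h\le1$, and $\int|\nabla h|^2\le9a_j$. We claim that
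\begin{equation}\label{eq:L1}
 \int_{D_j}|h-\psi|\le Ca_j.
\end{equation}
For a compact set $E\subset D_j$, let $b\in H_0$ solve $-\Delta b=\one_E\operatorname{sign}(h-\psi)$. Comparison with $(4-r^2)/(2n)$ on a compact exhaustion gives $|b|\le1$. Let $\chi=\min\{1,3\psi_j,3-3\psi_j\}$. Testing the equation with $\chi^2b$ gives $\int\chi^2|\nabla b|^2\le Ca_j$. Since $\chi=1$ where $\nabla\psi\ne0$,
\[
 \int_E|h-\psi|=\int\langle\nabla b,\nabla(h-\psi)\rangle=-\int\langle\nabla b,\nabla\psi\rangle\le Ca_j.
\]
This proves \eqref{eq:L1}. In particular, $g:=h(1-h)$ satisfies $\int_{D_j}(g+|\nabla g|^2)\le Ca_j$.

\smallskip
\noindent\textbf{Step 3. Improved integrability.}
Below, $\zeta$ denotes one of finitely many nested cutoffs depending on $r$. They are supported in $D_j$, equal one on $D_{j+1}$, and satisfy $|\nabla\zeta|\le C2^j$. If their supports are not compact, we also multiply by a cutoff in the intrinsic distance and let its radius tend to infinity. The extra errors vanish because the functions multiplying $\nabla\zeta$ are square integrable. We write $C_j$ for constants of the form $C^{j+1}$.

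Set $\beta=\frac1{n-2}$ and $\gamma=\frac{n-2}{n-1}$. On components where $h$ is not constant, we have $0<h<1$. The function $g^{1-\beta}(1-2h)$ has $h$-derivative at least $(1-\beta)g^{-\beta}-6$. Testing $\Delta h=0$ with its product with $\zeta^2$ gives
\[
 \int g^{-\beta}|\nabla h|^2\zeta^2\le C\int_{D_j}\bigl(|\nabla h|^2+g^{2-\beta}|\nabla\zeta|^2\bigr)\le C_ja_j.
\]
Since $\beta\gamma=1-\gamma$, H\"older's inequality and $\int g\le Ca_j$ yield $\int_{\{\zeta=1\}}|\nabla h|^{2\gamma}\le C_ja_j$.

Bochner's formula, the refined Kato inequality and $\operatorname{Ric}\ge-\frac{n-1}{n}S$ show that $f=|\nabla h|^\gamma$ satisfies $\Delta f\ge-\frac{n-2}{n}Sf$ weakly. As $\delta>\frac{n-2}{n}$, inequality \eqref{eq:stab} gives $\int|\nabla(f\zeta)|^2\le C\int f^2|\nabla\zeta|^2$. Applying the Sobolev inequality to $f\zeta$ and to $g\zeta$, we obtain
\[
 \int_{D_{j+1}}|\nabla h|^{\frac{2n}{n-1}}+\bigl|D_{j+1}\cap\{\tfrac14\le h\le\tfrac34\}\bigr|\le C_ja_j^{\frac n{n-2}}.
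\]
Define $\psi_{j+1}=[2h-\frac12]$. H\"older's inequality, \eqref{eq:L1} and $|\psi_{j+1}-h|\le Cg$ give
\[
 a_{j+1}\le C_ja_j^{\frac n{n-2}},\qquad\int_{D_{j+1}}|\psi_{j+1}-\psi_j|\le Ca_j.
\]

\smallskip
\noindent\textbf{Step 4. Conclusion.}
If $a_0$ is small, then $\sum_ja_j\le2a_0$. Hence $\psi_j$ converges in $L^1(U_1)$ to a function with zero gradient and values in $\{0,1\}$, at distance at most $Ca_0$ from $\psi_0$. Since $U_1$ is connected, the limit is constant. By \eqref{eq:psi0} it equals one, and $|U_1|\le4\Lambda^3+Ca_0$.
\end{proof}

\subsection{The area criterion}

\begin{proposition}\label{prop:criterion}
For every $c_0>0$ there are $K,\Lambda\ge1$ such that the following holds. If $|\{G_y>s^{-4}\}|\ge c_0s^6$ for all $0<s\le KR$, then $|U_R(y)|\le\Lambda R^6$.
\end{proposition}
\begin{proof}
Put $\Phi=Gr^4$, which is bounded by \eqref{eq:decay}. Since $\Delta G=0$ and $\Delta r^{-4}\le0$, away from the pole we have
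\[
 \Delta(G\Phi)=2r^{-4}|\nabla\Phi|^2-\Phi^2\Delta r^{-4}\ge2r^{-4}|\nabla\Phi|^2.
\]
Let $\chi\ge0$ equal one on $[t,T]$, be supported in $[t/2,2T]$, and satisfy $\tau^2|\chi''(\tau)|\le C$. By \eqref{eq:green},
\[
 \int\chi(G)\Delta(G\Phi)=\int G\Phi\,\chi''(G)|\nabla G|^2\le C\int_0^\infty\tau|\chi''(\tau)|\,d\tau\le C.
\]
Thus $\int_Mr^{-4}|\nabla\Phi|^2\le C$. Summing over dyadic scales, we find $s\in[R,KR]$ with
\begin{equation}\label{eq:pinch}
 s^{-4}\int_{\{r<4Ls\}}|\nabla\Phi|^2\le\frac{C}{\log K}.
\end{equation}
By \eqref{eq:green}, the set $\{G>s^{-4}\}\cap\{r<\tau s\}$ has volume at most $C\tau^2s^6$. This is at most $c_0s^6/2$ for a suitable $\tau=\tau(c_0)$. On the rest of $\{G>s^{-4}\}$ we have $\Phi\ge\tau^4$. Consequently
\[
 \int_{U_{Ls}(y)}\Phi^2\ge\tfrac12c_0\tau^8s^6,\qquad
 \int_{U_{2Ls}(y)}\Phi\le Cs^4\int_{\{r<4Ls\}}G\le Cs^6.
\]
For large $K$, these bounds and \eqref{eq:pinch} allow us to apply Lemma~\ref{lem:neck} to $\Phi$ at scale $Ls$. Hence $|U_R(y)|\le|U_{Ls}(y)|\le\Lambda'(LKR)^6$.
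\end{proof}

\section{Moment estimates with error terms}\label{sec:moments}

Set
\[
 V:=\frac{\nabla G}{G},\qquad v:=|V|^2,\qquad H:=\frac{\nabla^2G}{G},\qquad\E:=|H|^2+|\nabla A|^2+v^2+S^2.
\]
We use two cutoffs. The first, $\zeta$, equals one on $B_L(y)$, is supported in $B_{2L}(y)$, and has $|\nabla\zeta|\le C$. Thus $G\le1$ where $\nabla\zeta\ne0$. The second, $\zeta_\tau$, vanishes on $B_\tau(y)$, equals one outside $B_{2\tau}(y)$, and has $|\nabla\zeta_\tau|\le C/\tau$.

\subsection{Small curvature}

The first estimate is a variant of the monotonicity formulas of Colding and Minicozzi \cite{CM}.

\begin{proposition}\label{prop:small}
If $R^{p-2}\int_{B_{2LR}(y)}|A|^pG\le1$, then $|\{G>R^{-4}\}|\ge cR^6$.
\end{proposition}
\begin{proof}
Scale so that $R=1$. Put $a=\alpha/2$, $m=5\alpha/2>1$, and
\[
 z=|\nabla G|^{4/5}/G,\qquad P=Gz^m=v^\alpha G^{1-a}.
\]
Bochner's formula and the refined Kato inequality give $\Delta|\nabla G|^{4/5}\ge-S|\nabla G|^{4/5}$. Since $G$ is harmonic, it follows that, weakly,
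\[
 \Delta P\ge-mSP+m(m-1)P|\nabla\log z|^2.
\]
Let $\theta(t)=t^a/(1+t^a)$, so that $t^2\theta''\le-a(1-a)\theta(1-\theta)$. Test with $\theta(G)\psi^p$, where $\psi=\zeta\zeta_\tau$, and move both derivatives onto $\theta(G)$ in the term without $\nabla\psi$. We use $|\nabla P|\le P(|V|+m|\nabla\log z|)$ and absorb the term containing $\nabla\log z$. This gives
\[
 \int P\theta(1-\theta)v\psi^p\le C\int P\theta\bigl(S\psi^p+|V|\psi^{p-1}|\nabla\psi|+\psi^{p-2}|\nabla\psi|^2\bigr).
\]
Here $P\theta=v^\alpha G/(1+G^a)$, and the integrand on the left is $v^{p/2}G(1+G^a)^{-2}\psi^p$.

Since $\alpha<1$, Young's inequality bounds the first term on the right by a small multiple of the left side plus $C\int|A|^pG\psi^p$. The terms containing $\nabla\zeta$ are bounded by a small multiple of the left side plus $C\int|\nabla\zeta|^pG\le C$. As $\tau\to0$, the terms containing $\nabla\zeta_\tau$ have size at most $C\tau^6\tau^{-4}\tau^{-2}$. Hence $\int_{\{1<G<2\}}v^{p/2}\le C$. By \eqref{eq:green} and H\"older's inequality,
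\[
 1=\int_{\{1<G<2\}}|\nabla G|^2\le C|\{G>1\}|^{1-2/p}.\qedhere
\]
\end{proof}

\subsection{The pointwise inequalities of Hong, Li and Wang}

For a vector field $Y$, a function $f$ and $k\in\R$, define
\[
 \D_k(Y,f):=\dv Y+k\langle V,Y\rangle+Sf^2-\bigl|\nabla f+\tfrac k2fV\bigr|^2.
\]
Thus $G^k\D_k(Y,f)$ is $\dv(G^kY)$ minus the stability density of $G^{k/2}f$. The next result involves no stability assumption.

\begin{proposition}[\cite{HLW26}]\label{prop:HLW}
For each $k\in[\frac12,1]$ there are a locally Lipschitz vector field $Y$ and a locally Lipschitz function $f$ on $M\setminus\{y\}$ such that, almost everywhere and with universal constants,
\begin{gather*}
 |Y|\le C\E^{3/4},\qquad f^2\le C(S+v),\qquad|\nabla f|^2\le C\E,\\
 \D_k(Y,f)\ge c\bigl(S^2+(k-\tfrac12)v^2\bigr).
\end{gather*}
For $\frac12\le k\le0.5038$, the function $f$ is a fixed multiple of $|A|$, and $Y$ is a polynomial in $k$ whose coefficients are bounded by $C\E^{3/4}$.
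\end{proposition}
\begin{proof}
We explain the translation from the notation of \cite{HLW26}, where $\sigma=3-k$, $\rho=S/v$ and $d\mu^M_\sigma=v^2G^k\,dV_g$. The identities in Sections 3--6 of that paper come from the following pointwise relations for its integrands $F_i$.

For $i\notin\{1,5,9\}$ we have $v^2F_i=\D_k(Y,0)$. Here $Y$ is a combination, with coefficients polynomial in $k$, of
\[
 vV,\quad HV,\quad SV,\quad A^2V,\quad\nabla S,\quad|A||V|V,\quad T_1V,\quad T_2V,\quad T_3V,
\]
and the $T_j$ are the $C^1$ tensors of \cite[Section 6.1]{HLW26}, which satisfy $|T_j|\le CS$. Moreover,
\begin{gather*}
 v^2F_1=\D_k(\tfrac12vV,|V|),\qquad v^2F_5=\D_k(\tfrac12\nabla S,|A|),\\
 v^2\bigl(m_{11}F_1+2m_{12}F_9+m_{22}F_5+(\det\mathsf M)\Gamma_\sigma\bigr)=\D_k\bigl(\tfrac12m_{11}vV+\tfrac12m_{22}\nabla S,f\bigr),
\end{gather*}
where $f^2=m_{11}v+2m_{12}|A||V|+m_{22}S$.

For $\frac12\le k\le0.5038$, the assertion is therefore \cite[Proposition 6.5]{HLW26}. It bounds the combination $\widetilde{\mathcal P}_\sigma$ of these integrands below by $(k-\frac12)/3800000+10^{-8}(\rho+\rho^2)$. For $0.5038\le k\le0.54$, it is \cite[Proposition 5.7]{HLW26}, which gives the lower bound $10^{-7}(1+\rho+\rho^2)$.

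For $0.54\le k\le1$, we use the three pointwise estimates behind \cite[Proposition 3.11]{HLW26}. With $Z_\sigma$ the shifted Hessian of that paper, they read
\begin{gather*}
 F_1\ge\rho-\tfrac56|Z_\sigma|^2-\tfrac14,\qquad 4F_5+F_6\ge\rho^2-\tfrac12k(k+1)\rho,\\
 2(1-\tfrac\sigma5)F_2+F_3\ge(\tfrac{10}9-\tfrac{2\sigma}5)|Z_\sigma|^2+\sigma(1-\tfrac\sigma5)(1-\tfrac{2\sigma}5)-(1-\tfrac{2\sigma}5)\rho-\tfrac3{20}\rho^2.
\end{gather*}
Add them with weights $1-\frac{2\sigma}5+\frac3{40}k(k+1)$, $\frac3{20}$ and $1$. The terms in $\rho$ cancel. The coefficient of $|Z_\sigma|^2$ and the constant term are the two polynomials shown in that proof to be positive for $1.9\le\sigma\le2.46$. Slightly increasing the first two weights gives the lower bound $c(1+\rho^2)$. Finally, we combine the two test functions by means of $\D_k(Y_1,f_1)+\D_k(Y_2,f_2)\le\D_k(Y_1+Y_2,(f_1^2+f_2^2)^{1/2})$.
\end{proof}

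\subsection{Almost stability}

\begin{proposition}\label{prop:almost}
There are universal constants $\kappa,\varepsilon_0,c>0$ with the following property. Let $\chi:M\to[0,1]$ be Lipschitz with $\chi(y)=1$, and let $W\ge0$ be locally bounded. Suppose that
\begin{equation}\label{eq:almost}
 \int\bigl((1-\kappa)S-W\bigr)(\chi\varphi)^2\le\int|\nabla(\chi\varphi)|^2\qquad\text{for all }\varphi\in C_c^\infty(B_{2LR}(y)),
\end{equation}
and that
\begin{equation}\label{eq:error}
 R^2\int_{B_{2LR}(y)}\bigl(W^2+|\nabla\chi|^4\bigr)G\le\varepsilon_0.
\end{equation}
Then $|\{G>R^{-4}\}|\ge cR^6$.
\end{proposition}
\begin{proof}
Scale so that $R=1$.

\smallskip
\noindent\textbf{Step 1. A smooth family of inequalities.}
The formulas of Bochner and Simons show that $Y_*=HV+\frac12\nabla S$ satisfies
\[
 \D_k(Y_*,0)\ge\tfrac12\E-C(v^2+S^2).
\]
Adding a small multiple of $(k-\frac12)Y_*$ to the field in Proposition~\ref{prop:HLW}, we improve its lower bound to $c(S^2+(k-\frac12)\E)$.

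For a fixed pair $(Y,f)$, changing $k$ by $\epsilon$ changes $\D_k(Y,f)$ by at most $C|\epsilon|\E$. Thus the pair belonging to any $k_0>\frac12$ also works for nearby $k$. Cover $[\frac12,1]$ by $[\frac12,0.5038)$ and finitely many such neighborhoods which stay away from $\frac12$. Take a subordinate smooth partition $\sum_i\theta_i(k)^2=1$, and replace the corresponding pairs by $(\theta_i^2Y_i,\theta_if_i)$. We obtain finitely many pairs $(Y_{i,k},f_{i,k})$, smooth in $k$, with
\begin{equation}\label{eq:family}
 \sum_i\D_k(Y_{i,k},f_{i,k})\ge c\bigl(S^2+(k-\tfrac12)\E\bigr),\qquad f_{i,k}^2\le C\bigl(S+(k-\tfrac12)v\bigr).
\end{equation}
The upper bounds of Proposition~\ref{prop:HLW} hold for these pairs and for their $k$-derivatives.

\smallskip
\noindent\textbf{Step 2. A variable exponent.}
For $0<\lambda\le1/6$, define
\[
 \Omega(t):=t(1+t^\lambda)^{-\frac1{2\lambda}},\qquad k(t):=\frac{t\Omega'(t)}{\Omega(t)}=\frac12+\frac1{2(1+t^\lambda)}.
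\]
Then
\begin{equation}\label{eq:Omega}
 |tk'|\le\lambda(k-\tfrac12),\qquad\Omega\le\min\{t,t^{1/2}\},\qquad(k-\tfrac12)^{-3}\Omega\le8t.
\end{equation}
Evaluate $\Omega$ and $k$ at $t=G$. Put $Y=\Omega\sum_iY_{i,k}$ and $f_i=\Omega^{1/2}f_{i,k}$. The terms produced by differentiating $k(G)$ are bounded by $C\lambda(k-\frac12)\E\Omega$. Fixing $\lambda$ small, we deduce from \eqref{eq:family} that
\[
 \dv Y+\sum_i\bigl(Sf_i^2-|\nabla f_i|^2\bigr)\ge c\bigl(S^2+(k-\tfrac12)\E\bigr)\Omega.
\]
Multiply by $\psi^4$, where $\psi=\chi\zeta\zeta_\tau$, and integrate. Applying \eqref{eq:almost} to each $f_i\psi^2$ gives
\begin{multline*}
 c\int\bigl(S^2+(k-\tfrac12)\E\bigr)\Omega\psi^4\le C\int(\kappa S+W)\bigl(S+(k-\tfrac12)v\bigr)\Omega\psi^4\\
 +C\int\bigl(\E^{3/4}\psi^3|\nabla\psi|+\E^{1/2}\psi^2|\nabla\psi|^2\bigr)\Omega.
\end{multline*}
For small $\kappa$, Young's inequality absorbs the first integral on the right, leaving $C\int W^2G\psi^4$. By \eqref{eq:Omega}, it also absorbs the terms containing $\nabla(\chi\zeta)$, leaving $C\int|\nabla(\chi\zeta)|^4G$. At distance $\tau\to0$ from the pole, $\E\le C\tau^{-4}$ and $\Omega\le C\tau^{-2}$. So the terms containing $\nabla\zeta_\tau$ have a universal bound in the limit. Using \eqref{eq:green} and \eqref{eq:error}, we conclude that
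\begin{equation}\label{eq:slab}
 \int_{\{1<G<2\}}v^2\chi^4\le C.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The flux.}
Testing $-\Delta G=\delta_y$ with $[G-1]\chi^2$ gives
\[
 1\le\int_{\{1<G<2\}}|\nabla G|^2\chi^2+2\int_{\{G>1\}}|\nabla G||\nabla\chi|.
\]
By H\"older's inequality and \eqref{eq:green}, the last integral is at most
\[
 \Bigl(\int_{\{G>1\}}|\nabla G|^2G^{-7/6}\Bigr)^{1/2}\Bigl(\int_{\{G>1\}}G^{4/3}\Bigr)^{1/4}\Bigl(\int_{\{G>1\}}|\nabla\chi|^4G\Bigr)^{1/4}\le C\varepsilon_0^{1/4}.
\]
For small $\varepsilon_0$, the Cauchy--Schwarz inequality and \eqref{eq:slab} now give $\frac12\le C|\{G>1\}|^{1/2}$.
\end{proof}

The hypotheses of Propositions~\ref{prop:small} and~\ref{prop:almost} persist when $R$ decreases. Proposition~\ref{prop:criterion} therefore yields the following.

\begin{corollary}\label{cor:local}
There are $K,\Lambda\ge1$, depending only on $n$ and $\delta$, such that $|U_R(y)|\le\Lambda R^6$ whenever the hypotheses of Proposition~\ref{prop:small} or of Proposition~\ref{prop:almost} hold at scale $KR$.
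\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Apply Corollary~\ref{cor:local} with $\chi=1$ to bound the area of $U_{R/(2LK)}(y)$. Then use Theorem~\ref{thm:HLW24}(b).
\end{proof}

\section{Almost stability of embedded hypersurfaces}\label{sec:embedded}

From now on, $\Sigma$ is embedded and has bounded curvature. No constant will depend on the curvature bound. Fix $o\in M$. We call a weight \emph{admissible} if it has the form $\phi=e^{-h(\dist(o,\cdot))}$, with $h$ Lipschitz and
\[
 h(0)=0,\qquad\tfrac12\le h'\le1,\qquad Z:=\int_M\phi<\infty.
\]
Fix such a weight, and write $\av{u}=Z^{-1}\int u\phi$ and $\pr{E}=\av{\one_E}$. The symmetry of $G$ and \eqref{eq:green} give, for $u\ge0$,
\begin{equation}\label{eq:average}
 \av{y\mapsto\int_{B_T(y)}uG_y}\le CT^2e^T\av{u}.
\end{equation}

\subsection{Weighted SSY estimates}

\begin{lemma}\label{lem:ssy}
\textup{(a)} $\av{|A|^{p_1}}\le C$.

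\textup{(b)} After decreasing $\kappa$ in terms of $\alpha$, there is $\alpha'>1$ with the following property. Suppose that $W\ge0$ is bounded and $\int((1-\kappa)S-W)\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(M)$. Then, for every $s>0$, the function $g=|A|^\alpha\min\{|A|,1/s\}^{\alpha'-\alpha}$ satisfies
\[
 \av{Sg^2}\le C+C\av{Wg^2}.
\]
\end{lemma}
\begin{proof}
Simons' inequality on $\Sigma$ gives $|A|\Delta|A|+S^2\ge\frac2n|\nabla|A||^2$ on $M$; see \cite{SSY}. Thus $f=|A|^\alpha$ satisfies $\Delta f\ge-\alpha Sf$ weakly. Let $m=\alpha'/\alpha\ge1$. For a compactly supported Lipschitz function $\zeta$, testing with $f\min\{f,s^{-\alpha}\}^{2m-2}\zeta^2$ gives
\[
 \frac{2m-1}{m^2}\int|\nabla g|^2\zeta^2\le\alpha\int Sg^2\zeta^2+2\int g|\nabla g||\zeta||\nabla\zeta|.
\]
At $m=1/\alpha$, the coefficient on the left is $\alpha(2-\alpha)>\alpha$. Hence it exceeds $\alpha/(1-\kappa)$ for some $\alpha'>1$ and all small $\kappa$. Applying the hypothesis to $g\zeta$, we obtain
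\[
 \int Sg^2\zeta^2\le C\int g^2|\nabla\zeta|^2+C\int Wg^2\zeta^2.
\]
Since $g$ is bounded and $Z<\infty$, we may take $\zeta^2=\phi$ by approximation. The inequality $g^2\le\epsilon Sg^2+C_\epsilon$ then proves (b). For (a), repeat the argument with $\alpha_1$ in place of $\alpha$ and with $m=1$, using \eqref{eq:stab} and $\alpha_1<\delta$.
\end{proof}

\subsection{The regularity scale}

Define
\[
 \ell(x):=\sup\{s>0:|A|\le1/s\text{ on }B_s(x)\}.
\]
This function is positive, finite and $1$-Lipschitz.

\begin{lemma}\label{lem:scale}
There is $\varepsilon>0$ such that, for $0<s\le1$,
\[
 \pr{\ell<s}\le Cs^p\,\av{|A|^p\one_{\{|A|>\varepsilon/s\}}}.
\]
In particular, $\pr{\ell<s}\le Cs^{p_1}$.
\end{lemma}
\begin{proof}
Put $b=|A|^p\one_{\{|A|>\varepsilon/s\}}$ and $R=32Ks$. By \eqref{eq:green},
\[
 R^{p-2}\int_{B_{2LR}(y)}|A|^pG_y\le C\varepsilon^p+R^{p-2}\int_{B_{2LR}(y)}bG_y.
\]
Take $\varepsilon$ small. By \eqref{eq:average} and Corollary~\ref{cor:local}, the set
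\[
 \mathcal A:=\{y:|U_{32s}(y)|\le\Lambda(32s)^6\}
\]
satisfies $\pr{M\setminus\mathcal A}\le Cs^p\av{b}$.

For $y\in\mathcal A$, the set $U_{8s}(y)$ has intrinsic diameter at most $Cs$. Indeed, it is connected and contains only boundedly many $2s$-separated points. For fixed $x$, the set of $y\in\mathcal A$ with $x\in U_{8s}(y)$ lies in $U_{32s}(y_0)$ for any one of its points $y_0$. It therefore has volume at most $Cs^6$. Fubini's theorem gives
\[
 \av{y\mapsto\one_{\mathcal A}(y)\int_{U_{8s}(y)}b}\le Cs^6\av{b}.
\]
Hence, outside a set of probability at most $C_\varepsilon s^p\av{b}$, we have both $y\in\mathcal A$ and $s^{p-6}\int_{U_{8s}(y)}|A|^p\le C\varepsilon^p$. For small $\varepsilon$, H\"older's inequality and Theorem~\ref{thm:HLW24}(a), applied on $\Sigma$, give $|A|\le1/s$ on $U_s(y)$. Thus $\ell(y)\ge s$. The last assertion follows from Lemma~\ref{lem:ssy}(a).
\end{proof}

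\subsection{The inscribed radius}

Identify $M$ with its image. Let $\nu$ be its unit normal, with $A=-d\nu$. Let $\varrho(x)\in(0,\infty]$ be the supremum of the radii $t$ for which the open ball of center $x+t\nu(x)$ and radius $t$ misses $\overline M$. It is positive by Lemma~\ref{lem:reduction}(b).

\begin{proposition}\label{prop:gap}
There is $\eta>0$ such that the following holds for $0<s\le1$. The set $E_s:=\{\ell>s,\ \varrho\ge\eta s\}$ satisfies
\begin{equation}\label{eq:Es}
 \pr{E_s}\le\frac{C}{sZ},
\end{equation}
and every Lipschitz function $\varphi$ with compact support in $\{\ell>s\}$ satisfies
\begin{equation}\label{eq:gap}
 (1-\kappa)\int S\varphi^2\le\int|\nabla\varphi|^2+\int_{E_s}S\varphi^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\eta<1/10$. On $\{\ell>s\}$ we have $|A|\le1/s$ and, by interior estimates, $|\nabla A|\le C/s^2$.

\smallskip
\noindent\textbf{Step 1. The volume bound.}
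The map $(x,t)\mapsto x+t\nu(x)$ is injective on $E_s\times(0,\eta s)$, because $x$ is the unique nearest point of $\overline M$ to the image. Its Jacobian is at least $1/2$. Hence $|E_s\cap B_j(o)|\le Cj^7/(\eta s)$ for $j\ge1$. Summing against $\phi\le e^{-\dist(o,\cdot)/2}$ proves \eqref{eq:Es}.

\smallskip
\noindent\textbf{Step 2. Semiconcavity.}
Put $u=\min\{\varrho,\eta s\}$ on $\{\ell>s\}$. Then
\[
 \frac1{u(x)}=\max\Bigl\{\frac1{\eta s},\ \sup_{z\in\overline M\setminus\{x\}}\frac{2\langle z-x,\nu(x)\rangle}{|z-x|^2}\Bigr\}.
\]
By Lemma~\ref{lem:reduction}(b), points $z$ close to $x$ contribute at most $2/s$ and can be ignored. So can distant points. Locally, $1/u$ is thus the maximum of a compact family of smooth functions. Therefore $u$ is positive, locally Lipschitz and locally semiconcave.

\smallskip
\noindent\textbf{Step 3. The two-point inequality.}
Consider a point $x$ with $u(x)<\eta s$ at which $u$ has a second-order expansion. The ball of center $w=x+u\nu$ and radius $u$ touches $\overline M$ at some $z\ne x$. Since the curvature is bounded, $z$ lies on a smooth minimal disk contained in $\overline M$. Let $\nu'=(w-z)/u$ be the normal of this disk at $z$, and let $A'$ be its second fundamental form. Set
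\[
 \theta=1-\langle\nu,\nu'\rangle>0,\qquad U=I-uA,\qquad X=U^{-1}\nabla u.
\]
The function $|z-w(x)|^2-u(x)^2$ is nonnegative and vanishes at the pair $(x,z)$.

Move $x$ along a geodesic with velocity $\xi$. Then
\[
 \dot w=U\xi+\dot u\,\nu,\qquad\ddot w=\bigl(\langle UA\xi,\xi\rangle+\ddot u\bigr)\nu-2\dot u\,A\xi-u(\nabla_\xi A)\xi.
\]
The first-order condition is $\langle\nu',\dot w\rangle=\dot u$. It gives $\nu'=(1-\theta)\nu+\theta X$, and hence $2/\theta=1+|X|^2$. It also shows that the reflection exchanging $\nu$ and $\nu'$ fixes $\dot w$.

Move $z$ along the geodesic whose velocity $\dot z$ is the reflection of a vector $\xi'\in T_xM$. Then $|\dot w-\dot z|^2-\dot u^2=|U\xi-\xi'|^2$. The second-order condition and the Codazzi equation give
\begin{multline*}
 \theta u\ddot u\le|U\xi-\xi'|^2-uA'(\dot z,\dot z)+(1-\theta)u\langle UA\xi,\xi\rangle\\
 -2\theta u\dot u\langle X,A\xi\rangle-\theta u^2(\nabla_XA)(\xi,\xi).
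\end{multline*}
Let $a=I+4uA$, which is positive definite. Take $\xi=a^{1/2}e_i$ and $\xi'=e_i$, and sum over an orthonormal basis. The terms in $A'$ cancel by minimality. Since $u|A|\le\eta$ and $\tr A=0$,
\[
 |Ua^{1/2}-I|^2=(1+O(\eta))u^2S,\qquad\tr(aUA)=(3+O(\eta))uS.
\]
Dividing by $\theta u$, we obtain
\[
 \langle a,\nabla^2u\rangle\le\Bigl(\frac{4+C\eta}{\theta}-3\Bigr)uS+C|A||\nabla u|^2+Cu^2|A||\nabla A||\nabla u|.
\]
Now use $4/\theta=2+2|X|^2$, $|X|\le2|\nabla u|$ and $u^2|\nabla A|\le C\eta^2$. This yields
\begin{equation}\label{eq:super}
 \frac{\Delta u}{u}+4\langle A,\nabla^2u\rangle\le-(1-C\eta)S\one_{\{u<\eta s\}}+C\eta|\nabla\log u|^2.
\end{equation}
On $\{u=\eta s\}$, the first two derivatives of $u$ vanish almost everywhere, so \eqref{eq:super} holds there as well. The singular part of $\nabla^2u$ is nonpositive and $a$ is positive definite. Therefore \eqref{eq:super} holds in the sense of measures on $\{\ell>s\}$.

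\smallskip
\noindent\textbf{Step 4. Integration.}
Multiply \eqref{eq:super} by $\varphi^2$ and integrate by parts. Since $\dv A=0$ and $|A\nabla u|\le\eta|\nabla\log u|$,
\begin{align*}
 (1-C\eta)\int_{\{u<\eta s\}}S\varphi^2
 &\le\int\Bigl((2+8\eta)|\varphi||\nabla\varphi||\nabla\log u|-(1-C\eta)\varphi^2|\nabla\log u|^2\Bigr)\\
 &\le(1+C\eta)\int|\nabla\varphi|^2.
\end{align*}
Choosing $\eta$ small in terms of $\kappa$ proves \eqref{eq:gap}.
\end{proof}

\subsection{Improved regularity for large area}

Proposition~\ref{prop:almost} requires cutoffs with small gradient in $L^4$, whereas the exponent $p_1$ in Lemma~\ref{lem:scale} is less than four. Almost stability raises it to $q:=2+2\alpha'>4$.

\begin{lemma}\label{lem:improved}
For each $s\in(0,1]$ there is $Z_0=Z_0(s,n,\delta)$ such that $Z\ge Z_0$ implies $\pr{\ell<s}\le Cs^q$.
\end{lemma}
\begin{proof}
Let $0<t\le1/2$. Choose functions $\chi_1,\chi_2$ of $\ell$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/t$, such that $\chi_1$ is supported in $\{\ell>t\}$ and equals one on $\{\ell\ge2t\}$. We have
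\[
 |\nabla(\chi_1\varphi)|^2\le|\nabla\varphi|^2+\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)\varphi^2.
\]
Applying \eqref{eq:gap} at scale $t$ to $\chi_1\varphi$ thus gives the hypothesis of Lemma~\ref{lem:ssy}(b), with
\[
 W=S\one_{E_t}+(S+Ct^{-2})\one_{\{\ell<2t\}}.
\]
By \eqref{eq:Es}, Lemmas~\ref{lem:ssy}(a) and~\ref{lem:scale}, and H\"older's inequality,
\[
 \av{W^{p/2}}\le Ct^{-p-1}Z^{-1}+Ct^{p_1-p}.
\]
The function $g$ of Lemma~\ref{lem:ssy}(b) satisfies
\[
 \av{Wg^2}\le s^{p-q}\,\av{W^{p/2}}^{2/p}\av{|A|^p}^{1-2/p}.
\]
Choose $t$ small and then $Z_0$ large, so that this is at most one. Then $\av{Sg^2}\le C$. On $\{|A|>\varepsilon/s\}$ we have $Sg^2\ge cs^{p-q}|A|^p$. Lemma~\ref{lem:scale} completes the proof.
\end{proof}

\section{Area growth and rigidity}\label{sec:rigidity}

\subsection{Area growth}

\begin{proposition}\label{prop:Z}
There is $Z_1=Z_1(n,\delta)$ such that every admissible weight satisfies $Z\le Z_1$.
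\end{proposition}
\begin{proof}
Let $T\ge4$ be a constant to be fixed below.

\smallskip
\noindent\textbf{Step 1. Most points have bounded area ratio.}
For small $s$, let $\chi$ be a function of $\ell$ which is supported in $\{\ell>s\}$, equals one on $\{\ell\ge2s\}$, and has $|\nabla\chi|\le C/s$. By \eqref{eq:gap}, inequality \eqref{eq:almost} holds with $W=S\one_{E_s}$. If $Z\ge Z_0(2s)$, then \eqref{eq:Es} and Lemma~\ref{lem:improved} give
\[
 \pr{\chi<1}\le Cs^q,\qquad\av{W^2+|\nabla\chi|^4}\le Cs^{-5}Z^{-1}+Cs^{q-4}.
\]
Choose $s$ small in terms of $T$, and suppose that $Z$ is large in terms of $s$ and $T$. By \eqref{eq:average}, the set $\mathcal G$ of points $y$ at which $\chi(y)=1$ and \eqref{eq:error} holds with $R=KT$ has $\pr{\mathcal G}\ge1/2$. Corollary~\ref{cor:local} gives $|B_T(y)|\le\Lambda T^6$ for $y\in\mathcal G$. Consequently,
\begin{equation}\label{eq:good}
 |\mathcal G\cap B_{T/2}(x)|\le\Lambda T^6\qquad\text{for every }x\in M.
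\end{equation}
The constant $\Lambda$ does not depend on $T$.

\smallskip
\noindent\textbf{Step 2. Most of these points are near $o$.}
For $y\notin B_{T/2}(o)$, let $y'$ lie at distance $T/4$ from $y$ on a minimizing geodesic to $o$. Since $h'\ge1/2$, we have $\phi(y)\le Ce^{-T/8}\phi$ on $B_1(y')\subset B_{T/2}(y)$. Hence
\[
 \phi(y)\le Ce^{-T/8}\int_{B_{T/2}(y)}\phi.
\]
Integrating over $\mathcal G\setminus B_{T/2}(o)$ and using \eqref{eq:good}, we obtain
\[
 \pr{\mathcal G\setminus B_{T/2}(o)}\le C\Lambda T^6e^{-T/8}.
\]
Fix $T$ so that the right side is at most $1/4$. Since $\phi\le1$, it follows that
\[
 Z/4\le|\mathcal G\cap B_{T/2}(o)|\le\Lambda T^6.
\]
Thus $Z$ is at most the larger of $4\Lambda T^6$ and the threshold in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
We may assume that $\Sigma$ is not flat. Put $Z(R)=\int_Me^{-\dist(o,\cdot)/R}$. Bounded curvature and volume comparison show that $Z(R)<\infty$ for small $R$.

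Suppose that $Z(R)<\infty$, and rescale $M$ by $1/R$. Let $h$ have slope $1/2$ on $[0,T]$ and slope $1$ afterwards. The resulting weight is admissible. Applying Proposition~\ref{prop:Z} and letting $T\to\infty$ gives $Z(2R)\le Z_1R^6$. By induction, this holds for every $R>0$.

Hence $|B_R(o)|\le CR^6$ on $M$, and intrinsic balls in $\Sigma$ have volume at most $CR^n$. Theorem~\ref{thm:FS} gives properness and the same bound for Euclidean balls centered on $\Sigma$. Doubling the radius gives it for arbitrary centers.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:curv}]
If either statement fails, Lemma~\ref{lem:reduction}(a) gives a nonflat, complete, embedded example with bounded curvature and $\delta>\delta_n$. By Theorem~\ref{thm:area}, it is proper and has Euclidean volume growth. Theorem~\ref{thm:HLW24}(b), applied at scale $R$ about any point, gives $|A|\le C/R$ at that point. Letting $R\to\infty$ shows that $A\equiv0$, a contradiction.
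\end{proof}

\begin{remark}\label{rem:imm}
Apart from Lemma~\ref{lem:reduction}, embeddedness enters only through Proposition~\ref{prop:gap}. For immersions, having many sheets does not by itself improve stability. For example, the infinite cyclic cover of the punctured minimal cone over $\mathbb S^1\times\mathbb S^4$ is $\frac45$-stable, has infinitely many sheets, and is not $\delta$-stable for any larger $\delta$. Flatness of complete $\delta$-stable immersions in $\R^7$ remains open for $\frac45<\delta<1-\kappa$, with $\kappa$ as in Theorem~\ref{thm:imm}.
\end{remark}

\end{document}
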